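\documentclass[11pt, twoside]{amsart}

\title{Koszul Gorenstein Domains Need Not Be LG-Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Dl}{\Delta^{\ell}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

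\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
For every integer $D$, we construct a normal Gorenstein Koszul domain over $\mC$ which has no Gr\"obner basis of degree at most $D$, in any coordinates, even after lifting along a regular sequence of linear forms. In particular, Koszul domains need not be LG-quadratic. We also show that being LG-quadratic depends on the ground field, which answers a question of Mantero and Mastroeni.
\end{abstract}

\maketitle


\section{Introduction}

A quadratic Gr\"obner basis is the standard certificate for the Koszul property of a commutative graded algebra (see \cite{Con} for a survey). For nearly all known Koszul algebras, such a basis exists after a change of coordinates and a lift along linear forms. In this paper we construct coordinate rings of smooth projective varieties which are Koszul and Gorenstein, but for which these operations cannot bring the degree of a Gr\"obner basis below a prescribed bound.

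Throughout, an \emph{algebra} is a commutative graded algebra $R$ over a field $\Bbbk=R_0$ which is generated by the finite-dimensional space $R_1$, and $\dim R$ is its Krull dimension. We write $R=S/I$ with $S=\Sym R_1$. The Veronese subrings are $R^{(c)}=\bigoplus_k R_{ck}$, and the Segre product is $R\circ R'=\bigoplus_k R_k\otimes R'_k$.

\subsection{Koszul Algebras and Gr\"obner Bases}\label{groebnersect}

An algebra $R$ is \emph{Koszul} if the $R$-module $\Bbbk$ has a linear free resolution. Following \cite[Section 5]{ACI}, let $\Delta(R)$ be the least integer $D$ such that the initial ideal $\ini(I)$ is generated in degrees at most $D$, for some basis of $R_1$ and some monomial order. If $\Delta(R)\leq 2$, then $R$ is called \emph{G-quadratic}, and it is Koszul.

The converse fails. Complete intersections of quadrics are Koszul \cite{Tat}, but Eisenbud, Reeves and Totaro \cite{ERT} showed that a general one is not G-quadratic when its dimension is small compared to its codimension. For example, three general quadrics in three variables have no quadratic initial ideal. For Artinian algebras, their argument gives the implication
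\begin{equation}\label{artinian}
y^D\neq 0 \text{ for all } y\in R_1\setminus\lbrace 0\rbrace \qquad\Longrightarrow\qquad \Delta(R)>D.
\end{equation}
Indeed, some power of the smallest variable is a minimal generator of $\ini(I)$. It is the smallest monomial of its degree, so it lies in $I$. See \cite{DA} for recent applications of this obstruction.

\subsection{Lifting Along Linear Forms}\label{liftsect}

A \emph{lift} of $R$ is an algebra $\widetilde{R}$ containing a regular sequence of linear forms $t_1,\ldots,t_c$ with $\widetilde{R}/(t_1,\ldots,t_c)\cong R$. Lifting changes neither the Betti numbers nor the Koszul property. Avramov, Conca and Iyengar \cite{ACI} therefore considered
\begin{equation}
\Dl(R)=\min\lbrace \Delta(\widetilde{R})\mid \widetilde{R}\text{ is a lift of }R\rbrace.
\end{equation}
The algebra $R$ is \emph{LG-quadratic} if $\Dl(R)\leq 2$. Caviglia \cite[1.2.5]{Cav} observed that every complete intersection of quadrics $q_1,\ldots,q_n$ is LG-quadratic, since it lifts to the algebra with relations $t_i^2+q_i$. So the examples of Section \ref{groebnersect} disappear after lifting, and it was asked in \cite{ACI} whether all Koszul algebras are LG-quadratic.

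Conca \cite[Example 1.20]{Con} found the counterexample
\begin{equation}
\Bbbk[a,b,c,d]/(ac,\ ad,\ ab-bd,\ a^2+bc,\ b^2).
\end{equation}
Its $h$-polynomial $1+2t-2t^2-2t^3+2t^4$ does not occur for any quadratic monomial ideal. McCullough and Mere \cite{McM}, who constructed a counterpart among quotients of exterior algebras, record it as the only commutative example known at the time. Conca's algebra is neither reduced nor Cohen--Macaulay. To our knowledge, the literature contains no example which is a domain, and it leaves open whether $\Dl$ is bounded on Koszul algebras.

Mantero and Mastroeni \cite[Theorem B]{MM} proved that Koszul algebras with at most four relations are LG-quadratic over the algebraic closure. They raised the question whether an algebra which is not LG-quadratic can become so after an extension of the ground field.

\subsection{Veronese Subrings}\label{veronesesect}

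Veronese subrings of Koszul algebras are Koszul \cite{BF}. All Veronese subrings of a polynomial ring are G-quadratic, and so are all sufficiently high Veronese subrings of an arbitrary algebra \cite{ERT}.

Let $A=S/(q_1,\ldots,q_n)$ be a complete intersection of quadrics. The $q_i$ form a regular sequence of linear forms in $S^{(2)}$ with quotient $A^{(2)}$. Hence $A$ and $A^{(2)}$ are LG-quadratic, and so is $A^{(c)}$ for large $c$. Our examples are of the form $A^{(3)}$.

\subsection{The Approach of This Paper}

The main result is Theorem \ref{mainthm}. For all $D$ and all $d\geq 0$, it provides a complete intersection of quadrics $A$ of dimension $d$ over $\mC$ such that the Koszul algebra $A^{(3)}$ is Gorenstein and satisfies $\Dl(A^{(3)})>D$. For $d\geq 2$, this algebra is a normal domain with an isolated singularity.

The proof first removes the freedom of lifting. In Sections \ref{rigidsect} and \ref{monomialsect} we show that, when $A$ is close to a monomial complete intersection, every lift of $A^{(3)}$ is a polynomial ring over $A^{(3)}$. It then remains to bound $\Delta$ from below. In Section \ref{gammasect} we use a rewriting rule on a graph of large girth to find an Artinian complete intersection in which no non-zero cubic has a vanishing power of small exponent. Section \ref{segresect} extends (\ref{artinian}) to algebras of positive dimension which map onto a suitable Segre product. These results are combined in Section \ref{mainsect}. Section \ref{fieldsect} answers the question of Mantero and Mastroeni.

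Our examples have very many generators, and we make no attempt to minimize their number. They do not decide whether the pinched Veronese is LG-quadratic, see \cite{Ber}.


\section{Negatively Rigid Algebras}\label{rigidsect}

Let $R=S/I$, where $I$ is generated by quadrics. For $j=1,2$, we denote by $H_j(R)$ the space of linear maps $\varphi\colon I_2\to R_{2-j}$ which respect linear syzygies, that is,
\begin{equation}\label{syzygy}
\sum_i y_iq_i=0 \text{ in } S \qquad\Longrightarrow\qquad \sum_i y_i\varphi(q_i)=0\text{ in }R,
\end{equation}
for $y_i\in S_1$ and $q_i\in I_2$. By the Leibniz rule, the derivative $\partial_v$ in the direction of a vector $v\in R_1^*$ belongs to $H_1(R)$.

\begin{definition}
The algebra $R$ is \emph{negatively rigid} if the map $R_1^*\to H_1(R)$, $v\mapsto\partial_v$, is bijective and $H_2(R)=0$.
\end{definition}

This property is preserved and reflected by extensions of the ground field. It is a concrete form of the vanishing of first-order deformations of negative weight, whose relation to extensions of cones goes back to Schlessinger and Pinkham \cite{Sch,Pin}.

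\begin{proposition}\label{liftprop}
If $R$ is negatively rigid, then every lift of $R$ is isomorphic to a polynomial ring over $R$, and $\Dl(R)=\Delta(R)$.
\end{proposition}
\begin{proof}
Write a lift as $\widetilde{R}=S[t]/\widetilde{I}$, where $t=(t_1,\ldots,t_c)$. Since $t$ is regular on $\widetilde{R}$, we have $\Tor_1^{S[t]}(\widetilde{R},S)=0$. Thus $\widetilde{I}\cap (t)=(t)\widetilde{I}$ and $\widetilde{I}/(t)\widetilde{I}\cong I$. It follows that each $q\in I_2$ lifts to a unique element
\begin{equation*}
\widetilde{q}=q+\sum_a t_a\varphi_a(q)+\sum_{a\leq b}t_at_b\psi_{ab}(q)
\end{equation*}
of $\widetilde{I}_2$, with $\varphi_a(q)\in S_1$ and $\psi_{ab}(q)\in\Bbbk$, and that these elements generate $\widetilde{I}$. If $\sum_i y_iq_i=0$, then $\sum_i y_i\widetilde{q}_i$ lies in $\widetilde{I}\cap(t)$. Hence there are $p_a\in I_2$ with
\begin{equation}\label{liftedsyzygy}
\sum_i y_i\widetilde{q}_i=\sum_a t_a\widetilde{p}_a.
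\end{equation}
The terms linear in $t$ give $\sum_i y_i\varphi_a(q_i)=p_a$. So $\varphi_a\in H_1(R)$, and $\varphi_a=\partial_{v_a}$ for some $v_a$. After the substitution $y\mapsto y-\sum_a v_a(y)t_a$, for $y\in S_1$, we may assume that all $\varphi_a$ vanish. Then all $p_a$ vanish, and Equation (\ref{liftedsyzygy}) shows that $\psi_{ab}\in H_2(R)=0$. Therefore $\widetilde{I}=IS[t]$.

Now fix any system of variables for $S[t]$ and any monomial order. The subspace $S_1$ has a basis whose elements have distinct leading variables. Adding a combination of smaller variables to a variable does not change the leading monomial of any polynomial. We may therefore assume that $S_1$ is spanned by some of the variables. In this case $\ini(IS[t])=\ini(I)S[t]$, so $\Delta(\widetilde{R})\geq\Delta(R)$.
\end{proof}

\begin{lemma}\label{openlemma}
Let $A_u$ be an algebraic family of complete intersections of $n$ quadrics in a fixed polynomial ring, with $u$ ranging over a variety. The set of those $u$ for which $A_u^{(3)}$ is negatively rigid is Zariski open.
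\end{lemma}
\begin{proof}
The algebras $R=A_u^{(3)}$ are Koszul, hence defined by quadrics, and their Hilbert function does not depend on $u$. Therefore the spaces $R_k$ and $I_2$, and the kernel of the surjection $S_1\otimes I_2\to I_3$, form vector bundles. Each $H_j(R)$ is the fiberwise kernel of a map of vector bundles, so its dimension is upper semicontinuous. The injectivity of $v\mapsto\partial_v$ is also an open condition.
\end{proof}


\section{Negative Rigidity of the Algebra \texorpdfstring{$R_{n,d}$}{R(n,d)}}\label{monomialsect}

Consider the algebras
\begin{equation}
A_{n,d}=\Bbbk[x_1,\ldots,x_n,z_1,\ldots,z_d]/(x_1^2,\ldots,x_n^2),\qquad R_{n,d}=A_{n,d}^{(3)}.
\end{equation}
Let $\cM$ be the set of cubic monomials which are non-zero in $A_{n,d}$. Then $R_{n,d}=S/I$ with $S=\Bbbk[T_a\mid a\in\cM]$. Two different factorizations of a sextic monomial into an unordered pair of cubics differ by a single exchange of variables. Hence $I_2$ is spanned by the relations
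\begin{align}
&T_aT_b, &&\text{where some $x_i$ divides both $a$ and $b$},\label{relation1}\\
&T_{yu}T_{y'v}-T_{y'u}T_{yv}, &&\text{where $yy'uv\neq 0$ in $A_{n,d}$}.\label{relation2}
\end{align}
Here $y\neq y'$ are variables of $A_{n,d}$, and $u\neq v$ are quadratic monomials.

\begin{lemma}\label{gquadratic}
The algebra $R_{n,d}$ is G-quadratic.
\end{lemma}
\begin{proof}
Order the variables of $A_{n,d}$ and write monomials as weakly increasing words. Order the $T_a$ by the lexicographic order of these words, and use the graded reverse lexicographic order on $S$. The smallest factorization of a non-zero sextic monomial is the one which cuts its word in the middle. All other factorizations lie in $\ini(I)$, as do the monomials (\ref{relation1}). If $T_{a_1}\cdots T_{a_k}$, with $a_1\leq\ldots\leq a_k$, is divisible by none of these, then the concatenation $a_1\cdots a_k$ is weakly increasing and repeats no $x_i$. Such products map to distinct non-zero monomials of $A_{n,d}$, so they are linearly independent in $R_{n,d}$.
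\end{proof}

\begin{theorem}\label{rigidthm}
For $n\geq 20$ and $d\geq 0$, the algebra $R_{n,d}$ is negatively rigid.
\end{theorem}
\begin{proof}
The spaces $H_j(R_{n,d})$ are graded by Laurent monomials in the variables $x_i,z_l$. Let $\varphi\in H_j(R_{n,d})$ be non-zero of multidegree $P/Q$, where $P$ and $Q$ are coprime monomials and $\deg Q-\deg P=3j$. In this proof, a \emph{relation} is an element of the form (\ref{relation1}) or (\ref{relation2}). If a relation $r$ has multidegree $m$, then $\varphi(r)$ is a scalar multiple of $mP/Q$, and it is zero unless $Q$ divides $m$. Hence $3\leq \deg Q\leq 6$ and $\deg P\leq 3$.

We call $x_i$ \emph{fresh} for $r$ if it does not divide $mPQ$. There are at least five fresh variables. If $g$ is a product of three distinct fresh variables, then $g\varphi(r)=0$ implies $\varphi(r)=0$. We call $a\in \cM$ \emph{ordinary} if $a\neq Q$, which is equivalent to $Q\nmid a$.

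\smallskip
\emph{Step 1: $\varphi$ vanishes on each relation $r$ whose indices are all ordinary.}
Choose a product $g=xf$ of three distinct fresh variables, where $x$ is one of them. For an index $a$ of $r$ and a variable $w$ dividing $a$, put
\begin{equation*}
\widetilde{a}=xa/w,\qquad \widetilde{g}=wf,\qquad s_a=T_aT_g-T_{\widetilde{a}}T_{\widetilde{g}}\in I_2.
\end{equation*}
The monomial $\widetilde{a}$ is ordinary, and $\varphi(s_a)=0$ because $Q\nmid ag$.

If $r=T_aT_b$, with $x_i$ dividing $a$ and $b$, we take $w$ dividing $a/x_i$ and put $\widetilde{r}=T_{\widetilde{a}}T_b$. If $r=T_aT_b-T_{a'}T_{b'}$, with $a=yu$ and $a'=y'u$, we take $w$ dividing $u$ and put $\widetilde{r}=T_{\widetilde{a}}T_b-T_{\widetilde{a'}}T_{b'}$. In the two cases there are linear syzygies
\begin{equation*}
T_gr-T_{\widetilde{g}}\widetilde{r}=T_bs_a\qquad\text{and}\qquad T_gr-T_{\widetilde{g}}\widetilde{r}=T_bs_a-T_{b'}s_{a'},
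\end{equation*}
respectively. Thus $g\varphi(r)=\widetilde{g}\varphi(\widetilde{r})$, and $\varphi(\widetilde{r})=0$ implies $\varphi(r)=0$. The same applies with the roles of $a$ and $b$ exchanged. After four such replacements we reach a relation whose multidegree is $x_i^2$ or $yy'$ times a monomial coprime to $Q$. As $\deg Q\geq 3$, this multidegree is not divisible by $Q$, and Step 1 follows.

\smallskip
Since $\varphi\neq 0$, Step 1 shows that $Q$ is an element $e$ of $\cM$. This forces $j=1$ and $P=1$. In particular, $H_2(R_{n,d})=0$.

\smallskip
\emph{Step 2: $\varphi$ is a multiple of $\partial/\partial T_e$.}
For a product $g$ of three distinct variables $x_i$ not dividing $e$, choose a relation $r_g=T_eT_g-T_{e'}T_{g'}$. The indices $e'$ and $g'$ are ordinary. By Step 1, we have $\varphi(r_g)=\kappa_g\, g$ for a scalar $\kappa_g$ which does not depend on the choice of $r_g$.

Let $r$ be a relation containing the term $T_eT_b$, and let $g$ consist of variables which are fresh for $r$. If $r=T_eT_b$, then
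\begin{equation}\label{cubic1}
T_gr-T_br_g=T_bT_{e'}T_{g'},
\end{equation}
and one of $T_bT_{e'}$, $T_bT_{g'}$ is a relation. Otherwise, $r$ is of the form (\ref{relation2}) with $e=yu$ and $b=y'v$. Writing $g=xf$ and choosing $e'=xu$, $g'=yf$, we obtain
\begin{equation}\label{cubic2}
T_gr-T_br_g=T_{yf}\,(T_{b}T_{xu}-T_{xv}T_{y'u})+T_{y'u}\,(T_{xv}T_{yf}-T_{yv}T_{xf}).
\end{equation}
In the relations on the right of (\ref{cubic1}) and (\ref{cubic2}), all indices are ordinary, with the possible exception of one occurrence of $b$.

If $b\neq e$, then Step 1 gives $g\varphi(r)=b\varphi(r_g)$, so that $\varphi(r)=\kappa_g\, b$. Taking $r=r_{g_1}$ shows that $\kappa_{g_1}=\kappa_g$ when $g_1$ and $g$ are coprime. Any two admissible cubics are coprime to a third, so all $\kappa_g$ are equal to a single scalar $\kappa$. The map $\varphi'=\varphi-\kappa\,\partial/\partial T_e$ therefore vanishes on all relations not containing $T_e^2$. For $b=e$, Equations (\ref{cubic1}) and (\ref{cubic2}) now give $g\varphi'(r)=0$. Hence $\varphi'=0$.

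\smallskip
Finally, the maps $\partial/\partial T_e$ have distinct multidegrees, and $\partial r_g/\partial T_e\neq 0$. So they form a basis of $H_1(R_{n,d})$.
\end{proof}


\section{Definition of the Algebra \texorpdfstring{$\Gamma_\lambda$}{Gamma}}\label{gammasect}

Fix an odd prime $p$. By \cite{ES}, there is a finite $4$-regular graph in which every cycle has length greater than $6p$. We orient each of its components along an Euler tour. Then exactly two arrows leave each vertex $v$, and we denote their targets by $v'$ and $v''$. Let $\nu$ be the number of vertices. For a scalar $\lambda$, the algebra $\Gamma_\lambda$ has one generator $x_v$ for each vertex, subject to the $\nu$ relations
\begin{equation}\label{gammarelation}
x_v^2=\lambda\, x_{v'}x_{v''}.
\end{equation}
For a set $B$ of vertices, we write $x_B=\prod_{v\in B}x_v$. Read from left to right, (\ref{gammarelation}) is a rewriting rule for monomials. On exponents, it is the chip-firing game of Bj\"orner and Lov\'asz \cite{BL}.

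\begin{lemma}\label{rewriting}
There is an injective map $B\mapsto B^*$ from sets of three vertices to sets of $3p$ vertices, and there are integers $k_B\geq 0$, such that $x_B^p=\lambda^{k_B}x_{B^*}$ in $\Gamma_\lambda$.
\end{lemma}
\begin{proof}
Starting from $x_B^p$, apply the rewriting rule in any order for as long as possible. At a given stage, let $F$ be the set of vertices at which the rule has been applied so far. We claim that $|F|<3p$. Otherwise, there is a stage with $|F|=3p$. The set $F$ spans a forest, so at least $|F|+1$ of the $2|F|$ arrows starting in $F$ end outside $F$. Each of these arrows has contributed a factor to the monomial which has not been removed since. This is impossible, because the degree is $3p$.

A vertex which is rewritten infinitely often receives an arrow from another such vertex. This would produce an oriented cycle on fewer than $3p$ vertices. Hence the process stops, and it stops at a squarefree monomial $x_{B^*}$.

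Let $\sigma_B(v)$ be the number of times the rule was applied at $v$. Suppose that $B^*=C^*$, and put $\tau=\sigma_B-\sigma_C$. Comparing exponents gives
\begin{equation}\label{parity}
2\tau(v)-\sum_{u\to v}\tau(u)=p\,\bigl(1_B(v)-1_C(v)\bigr)
\end{equation}
for all $v$, where $1_B$ denotes the indicator function. The support of $\tau$ has fewer than $6p$ elements, so it contains no cycle. If it is non-empty, it contains a vertex $v$ which receives no arrow from the support. Then (\ref{parity}) gives $2\tau(v)\in\lbrace 0,p,-p\rbrace$, which is impossible because $p$ is odd and $\tau(v)\neq 0$. Thus $\tau=0$ and $B=C$.
\end{proof}

\begin{proposition}\label{gammaprop}
There is a polynomial $h\in\mZ[\lambda]$ with $h(0)=1$ such that the following hold over $\mC$.
\begin{enumerate}
\item[(i)] If $h(\lambda)\neq 0$, then $\Gamma_\lambda$ is an Artinian complete intersection, and the squarefree monomials form a basis. The structure constants in this basis are given by elements of $\mZ[\lambda,h^{-1}]$.
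\item[(ii)] For all but finitely many $\lambda$, each non-zero $\gamma\in(\Gamma_\lambda)_3$ satisfies $\gamma^p\neq 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Gamma$ be the graded ring defined by (\ref{gammarelation}) over $\mZ[\lambda]$. Let $E$ be the quotient of its part of degree at most $\nu+1$ by the span of the squarefree monomials. The module $E$ is finitely generated and $E=\lambda E$. So $E$ is annihilated by a polynomial $h$ with $h(0)=1$. Over $\cO=\mZ[\lambda,h^{-1}]$, the ring $\Gamma$ is then spanned by the $2^\nu$ squarefree monomials. Each fiber over $\Spec\cO$ is an Artinian complete intersection of $\nu$ quadrics, so it has length $2^\nu$. Hence these monomials form a basis in each fiber, and also over the domain $\cO$. This proves (i).

Over an algebraic closure of $\mathbb{F}_p(\lambda)$, Lemma \ref{rewriting} gives
\begin{equation*}
\Bigl(\sum_{|B|=3} c_Bx_B\Bigr)^p=\sum_{|B|=3} c_B^p\,\lambda^{k_B}x_{B^*},
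\end{equation*}
which vanishes only if all $c_B$ do. The equation $\gamma^p=0$ defines a closed subscheme of the projective space over $\cO$ with coordinates $c_B$. Its image in $\Spec\cO$ is closed and does not contain the prime $(p)$. The image is therefore contained in the zero set of a non-zero element of $\cO$, which proves (ii).
\end{proof}

We will need to control products of different cubics as well as powers.

\begin{definition}
A \emph{$D$-cover} of an algebra $\Theta$ with $\Theta_1\neq 0$ is a family of subsets with union $\Theta_1\setminus\lbrace 0\rbrace$, such that every product of $D$ elements, not necessarily distinct, from a single subset is non-zero.
\end{definition}

\begin{corollary}\label{covercor}
There are an integer $M$ and an infinite set $\Lambda\subset\mQ$ such that, for each $\lambda\in\Lambda$, we have $h(\lambda)\neq 0$ and the complex algebra $\Gamma_\lambda^{(3)}$ has a $p$-cover by $M$ subsets.
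\end{corollary}
\begin{proof}
Choose $\lambda_0\in\mQ$ for which both parts of Proposition \ref{gammaprop} apply. Identify all the spaces $(\Gamma_\lambda)_3$ by means of the squarefree basis. Each point of the unit sphere has a compact neighborhood such that all products of $p$ of its elements are non-zero in $\Gamma_{\lambda_0}$. Finitely many of these neighborhoods, say $K_1,\ldots,K_M$, cover the sphere. The structure constants are continuous in $\lambda$ and the sets $K_i^p$ are compact. So the same products are non-zero for all $\lambda$ close to $\lambda_0$, and the sets $\mC^*K_i$ form the required cover.
\end{proof}


\section{An Obstruction from Segre Products}\label{segresect}

The obstruction (\ref{artinian}) finds one variable whose small powers avoid the initial ideal. For an algebra of dimension $d$, we need $d+1$ variables such that all monomials of small degree in them avoid it. The second factor of a Segre product supplies these variables.

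\begin{theorem}\label{obstruction}
Let $R$, $\Theta$ and $Y$ be algebras over $\mC$. Assume that $\Theta$ has a $D$-cover by $M$ subsets, that there is a surjection of graded algebras $\pi\colon R\to\Theta\circ Y$, and that
\begin{equation}\label{dimensionbound}
\dim Y>M\cdot\dim_{\mC}\Theta_1\cdot\dim R.
\end{equation}
Then $\Delta(R)>D$.
\end{theorem}
\begin{proof}
Put $m=\dim_\mC\Theta_1$ and $d=\dim R$. Fix a basis $T_1,\ldots,T_r$ of $R_1$ and a monomial order, numbered so that $T_1<\ldots<T_r$. We first transport this order to a filtration of $Y$.

Let $V_i\subset Y_1$ be the smallest subspace such that $\pi(T_1),\ldots,\pi(T_i)$ lie in $\Theta_1\otimes V_i$. Then $V_0=0$, and $V_r=Y_1$ because $\pi$ is surjective. Put $L_i=V_i/V_{i-1}$. The class of $\pi(T_i)$ in $\Theta_1\otimes L_i$ defines a linear map
\begin{equation*}
\iota_i\colon L_i^*\longrightarrow\Theta_1,
\end{equation*}
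which is injective by the minimality of $V_i$. In particular, $\dim_\mC L_i\leq m$.

For a monomial $\mu$ of degree $k$ in the $T_i$, define subspaces of $Y_k$ by
\begin{equation*}
F_{\mu}=\sum_{T_{j_1}\cdots T_{j_k}\leq\mu}V_{j_1}\cdots V_{j_k},\qquad
F_{<\mu}=\sum_{T_{j_1}\cdots T_{j_k}<\mu}V_{j_1}\cdots V_{j_k}.
\end{equation*}
Since the order is multiplicative, $F_\mu F_{\mu'}\subset F_{\mu\mu'}$ and $F_{<\mu}F_{\mu'}\subset F_{<\mu\mu'}$. Hence
\begin{equation*}
\gr Y=\bigoplus_\mu F_\mu/F_{<\mu}
\end{equation*}
is an algebra. It is generated by $L_1,\ldots,L_r$ and has the same Hilbert function as $Y$. So $\Spec\gr Y$ is a closed subscheme of $L_1^*\times\ldots\times L_r^*$ of dimension $\dim Y$.

The points of this product with at most $Md$ non-zero components form a set of dimension at most $Mmd$. By (\ref{dimensionbound}), there is a homomorphism $\chi\colon\gr Y\to\mC$ whose restriction $\chi_i$ to $L_i$ is non-zero for more than $Md$ indices $i$. For these indices, the elements $\gamma_i=\iota_i(\chi_i)$ are non-zero. We can thus choose a set $J$ of $d+1$ indices such that all $\gamma_i$, for $i\in J$, lie in the same member of the $D$-cover.

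Let $\mu=T_{i_1}\cdots T_{i_k}$ with $1\leq k\leq D$ and $i_1,\ldots,i_k\in J$. The element $\pi(\mu)$ lies in $\Theta_k\otimes F_\mu$, and the composite
\begin{equation*}
\Theta_k\otimes F_\mu\longrightarrow\Theta_k\otimes F_\mu/F_{<\mu}\xrightarrow{\ 1\otimes\chi\ }\Theta_k
\end{equation*}
sends it to $\gamma_{i_1}\cdots\gamma_{i_k}\neq 0$. On the other hand, $\pi$ sends every smaller monomial of degree $k$ into $\Theta_k\otimes F_{<\mu}$. Therefore $\mu$ is not a combination of smaller monomials in $R$, that is, $\mu\notin\ini(I)$.

If $\ini(I)$ were generated in degrees at most $D$, it would contain no monomial in the $d+1$ variables $T_i$, $i\in J$. This would give $\dim R\geq d+1$, a contradiction.
\end{proof}


\section{Koszul Gorenstein Domains which are not LG-Quadratic}\label{mainsect}

\begin{theorem}\label{mainthm}
For all integers $D\geq 2$ and $d\geq 0$, there is a complete intersection of quadrics $A$ of dimension $d$ over $\mC$, with rational coefficients, such that $R=A^{(3)}$ has the following properties.
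\begin{enumerate}
\item[(i)] The algebra $R$ is Koszul and Gorenstein.
\item[(ii)] If $d\geq 2$, then $R$ is a normal domain and $\Proj R$ is smooth.
\item[(iii)] We have $\Dl(R)>D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose an odd prime $p\geq D$, and let $\nu$, $h$, $M$ and $\Lambda$ be as in Section \ref{gammasect}. Choose an integer $N>M\binom{\nu}{3}d$. Then choose $n\geq\max(N\nu,20)$ with $n\equiv d \pmod 3$. We label the vertices of $N$ disjoint copies of the oriented graph by $1,\ldots,N\nu$. Let $A_{\lambda,q}$ be the quotient of $\mC[x_1,\ldots,x_n,z_1,\ldots,z_d]$ by the quadrics
\begin{equation}\label{family}
f_i=\begin{cases}
x_i^2-\lambda\, x_{i'}x_{i''}-q_i, & i\leq N\nu,\\
x_i^2-q_i, & i>N\nu.
\end{cases}
\end{equation}
Here $h(\lambda)\neq 0$, and $q=(q_1,\ldots,q_n)$ is a sequence of quadrics in the ideal $(z_1,\ldots,z_d)$. We have
\begin{equation}\label{reduction}
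A_{\lambda,q}/(z_1,\ldots,z_d)=\Gamma_\lambda^{\otimes N}\otimes A_{n-N\nu,0}.
\end{equation}
This algebra is Artinian, so every $A_{\lambda,q}$ is a complete intersection of dimension $d$.

Since $A_{0,0}=A_{n,d}$, Theorem \ref{rigidthm} and Lemma \ref{openlemma} show that $A_{\lambda,q}^{(3)}$ is negatively rigid on a non-empty Zariski open set of parameters. As $\Lambda$ is infinite, we can fix $\lambda\in\Lambda$ such that $A_{\lambda,q}^{(3)}$ is negatively rigid for general $q$.

Suppose that $d\geq 1$. By (\ref{reduction}), the scheme $\Proj A_{\lambda,q}$ lies in the open subset $U\subset\mP^{n+d-1}$ where some $z_l$ is non-zero. At a point of $U$, the values of $q_1,\ldots,q_n$ can be prescribed independently. Hence the pairs $(\xi,q)$ with $\xi\in\Proj A_{\lambda,q}$ form an affine bundle over $U$, which is smooth. By generic smoothness, $\Proj A_{\lambda,q}$ is smooth for general $q$.

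Rational points are Zariski dense in the space of all $q$. So, for any $d$, we can choose $q$ with rational coefficients such that $A=A_{\lambda,q}$ has smooth (or empty) $\Proj$ and $R=A^{(3)}$ is negatively rigid.

The algebra $A$ is Koszul \cite{Tat}, hence so is $R$ \cite{BF}. Moreover, $R$ is Cohen--Macaulay, and its canonical module is the third Veronese submodule of $\omega_A=A(n-d)$, see \cite[Chapter 3]{GW}. Since $3$ divides $n-d$, this module is free of rank one, which proves (i).

If $d\geq 2$, then $A$ is Cohen--Macaulay and regular in codimension one. It is thus normal, and it is a domain because $A_0=\mC$. The same holds for $R$, which is the ring of invariants of a cyclic group of order three acting on $A$. As $\Proj R=\Proj A$, we obtain (ii).

For (iii), let $P=\mC[u_1,\ldots,u_N]$. Sending a homogeneous element $\gamma$ of the $j$-th tensor factor to $\gamma\otimes u_j^{\deg\gamma}$ defines a homomorphism $\Gamma_\lambda^{\otimes N}\to\Gamma_\lambda\circ P$. It is surjective in degree one, hence surjective. Combining it with (\ref{reduction}) and passing to Veronese subrings, we obtain a surjection
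\begin{equation*}
R\longrightarrow(\Gamma_\lambda\circ P)^{(3)}=\Gamma_\lambda^{(3)}\circ P^{(3)}.
\end{equation*}
The algebra $\Gamma_\lambda^{(3)}$ has $\binom{\nu}{3}$ generators and, by Corollary \ref{covercor}, a $p$-cover by $M$ subsets. Further, $\dim P^{(3)}=N>M\binom{\nu}{3}d$. Theorem \ref{obstruction} gives $\Delta(R)>p$, and Proposition \ref{liftprop} gives $\Dl(R)=\Delta(R)>D$.
\end{proof}

Recall from Section \ref{liftsect} that $A$ itself is LG-quadratic.

\begin{corollary}
There are normal Gorenstein Koszul domains which are not LG-quadratic, and $\Dl$ is unbounded on such domains in each dimension $d\geq 2$. The class of LG-quadratic algebras is not closed under taking Veronese subrings.
\end{corollary}

\begin{example}
For $d=2$, the variety $X=\Proj A$ is a smooth curve of degree $2^n$ in $\mP^{n+1}$. The coordinate rings of its embeddings by $\cO_X(1)$ and $\cO_X(2)$ are LG-quadratic, by Section \ref{veronesesect}. The coordinate ring $R$ of the embedding by $\cO_X(3)$ is not. In contrast to Conca's example, this cannot be read off from the Hilbert series: $R$ has the same Hilbert series as the G-quadratic algebra $R_{n,2}$.
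\end{example}


\section{Dependence on the Ground Field}\label{fieldsect}

Over a field which is not algebraically closed, the obstruction (\ref{artinian}) only concerns linear forms defined over that field. This allows us to use a twisted form of $R_{n,0}$ in place of a deformation.

\begin{theorem}\label{fieldthm}
For every $D\geq 2$, there is an Artinian Gorenstein Koszul algebra $R$ over $\mQ$ with $\Dl(R)>D$ which becomes G-quadratic over a finite extension of $\mQ$.
\end{theorem}
\begin{proof}
By Ramsey's theorem, there is a multiple $n\geq 21$ of $3$ with the following property. Whenever the three-element subsets of $\lbrace 1,\ldots,n\rbrace$ are colored with $4D$ colors, there is a set $U$ of size $3D$ whose three-element subsets all have the same color.

Let $K\subset\mC$ be a Galois extension of $\mQ$ whose group is the symmetric group $\mathfrak{S}_n$. This group acts semilinearly on $K[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$, permuting the variables. Let $A$ be the ring of invariants, and put $R=A^{(3)}$. By Galois descent, $R\otimes_\mQ K$ is the algebra $R_{n,0}$ over $K$. The latter is G-quadratic by Lemma \ref{gquadratic} and negatively rigid by Theorem \ref{rigidthm}. It is Gorenstein, since the socle degree $n$ of $A_{n,0}$ is divisible by $3$. Hence $R$ is Koszul, Gorenstein and negatively rigid.

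Let $\gamma=\sum_{|B|=3}c_Bx_B$ be a non-zero element of $R_1$. The coefficients $c_B$ are Galois conjugates of each other, so none of them is zero. Divide the unit circle into $4D$ arcs of equal length, and color $B$ by the arc containing $c_B/|c_B|$. Let $U$ be a set of size $3D$ as above. The coefficient of $x_U$ in $\gamma^D$ is
\begin{equation*}
\sum_{U=B_1\sqcup\ldots\sqcup B_D}c_{B_1}\cdots c_{B_D}.
\end{equation*}
All terms of this sum are non-zero and lie in a sector of angle $\pi/2$, so $\gamma^D\neq 0$. Now (\ref{artinian}) and Proposition \ref{liftprop} give $\Dl(R)=\Delta(R)>D$.
\end{proof}


\end{document}
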